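\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sw}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Two-time uniqueness for the Benjamin-Ono equation]{Generic two-time uniqueness for pairs of solutions of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic solution of the Benjamin-Ono equation is determined by its behavior at spatial infinity at any two times: a solution which differs from it by an exponentially decaying function at two different times coincides with it. The data with this property form a dense $G_\delta$ set in the Schwartz class and in the weighted Sobolev spaces, and we give an explicit family of them. Integrability is not used, and the theorem holds for every dispersion $D^\alpha\partial_x$, $0<\alpha<2$, and every polynomial nonlinearity. When $\alpha$ is irrational, all Schwartz data have the property.
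\end{abstract}
\maketitle

\section{Introduction}

We study real solutions of the initial value problem (IVP)
\begin{equation}\label{eq}
\begin{cases}
\partial_t u+D^\alpha\partial_x u+\partial_x f(u)=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $D^\alpha$ is the Fourier multiplier $|\xi|^\alpha$, $0<\alpha<2$, and $f$ is a real polynomial of degree $k+1\geq2$ with $f(0)=f'(0)=0$. The main example is $\alpha=1$, $f(u)=u^2/2$, which is the Benjamin-Ono (BO) equation of internal wave theory \cite{Be}, \cite{On},
\begin{equation}\label{BO}
\partial_t u+\mathcal H\partial_x^2u+u\partial_xu=0,
\end{equation}
$\mathcal H$ being the Hilbert transform. The modified, the $k$-generalized and the dispersion generalized BO equations are also of the form \eqref{eq}.

By a solution on an interval $J$ we mean a real solution in $C(J:H^2(\R))$. Each $u_0\in H^2(\R)$ generates one on a maximal open interval $I(u_0)$, and $I(u_0)=\R$ for \eqref{BO}; see \cite{Sa}, \cite{ABFS}. We write $\Sw$ for the Schwartz class, $\langle x\rangle=(1+x^2)^{1/2}$, and
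$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx).
$$

For local dispersive equations, two solutions cannot be very close at spatial infinity at two different times. Escauriaza, Kenig, Ponce and Vega proved this for Schr\"odinger equations \cite{EKPV1} and for the generalized Korteweg-de Vries (KdV) equations \cite{EKPV2}. In the latter case, two sufficiently regular and localized solutions coincide if their difference decays at two times faster than $e^{-ax^{3/2}}$ as $x\to+\infty$, for every $a$.

For the BO equation the singularity of the symbol at $\xi=0$ creates algebraic tails. Iorio \cite{Io} used this to compare a solution with the zero solution, and Fonseca and Ponce found the sharp form of his result.

\begin{TA}[\cite{FP}]
Let $u\in C(\R:Z_{3,3})$ be a solution of \eqref{BO} with zero mean. If $u(\cdot,t)\in Z_{7/2,7/2}$ for three values of $t$, then $u\equiv0$.
\end{TA}

Fonseca, Linares and Ponce \cite{FLP1} asked whether, as for the KdV equation, such a statement holds for pairs of solutions, and whether two times are enough. At this rate of decay they answered both questions in the negative.

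\begin{TB}[\cite{FLP1}]
If two data in $Z_{4,4}$ have the same integral, first moment and $L^2$ norm, then the difference of the corresponding solutions of \eqref{BO} stays in $Z_{4,4}$.
\end{TB}

\begin{TC}[\cite{FLP1}]
If $u_0\in Z_{5,4}$ has zero mean and nonzero first moment, then the solution of \eqref{BO} returns to $Z_{5,4}$ at the time $t^*=-4\|u_0\|_2^{-2}\int xu_0\,dx$.
\end{TC}

Examples with higher polynomial decay were given by Flores \cite{Fl} and Cunha \cite{Cu}, and the range $1<\alpha<2$ is treated in \cite{FLP2}, \cite{FLMPRR}. In the positive direction, two solutions which agree on an open set of space-time are equal \cite{KPV}, \cite{KPPV}; that hypothesis involves a whole interval of times. The survey \cite{LP1} describes both types of results. We know of no published uniqueness theorem for two nonzero solutions of \eqref{BO} which uses the decay of their difference at finitely many times.

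\vskip.1in
\underline{Question} : Does a sufficiently fast decay of the difference at two times force two solutions of \eqref{eq} to coincide?
\vskip.1in

The difficulty is that the nonlinearity can cancel the tails created by the dispersion, as it does in Theorem C. Moreover, exponential weights are not propagated, so the Carleman estimates of \cite{EKPV1}, \cite{EKPV2} are not available.

\begin{definition}
Let $u_0\in H^2(\R)$ and let $u$ be the solution of \eqref{eq}. We call $u_0$ \emph{rigid} if the following holds for all $t_1<t_2$ in $I(u_0)$ and all $\epsilon>0$. Every solution $\tilde u$ on $[t_1,t_2]$ with
\begin{equation}\label{hyp}
e^{\epsilon|x|}(\tilde u-u)(\cdot,t_1)\in L^2(\R),\qquad e^{\epsilon x}(\tilde u-u)(\cdot,t_2)\in L^2(\R)
\end{equation}
is equal to $u$.
\end{definition}

Our main result is that the answer to the Question is generically affirmative.

\begin{theorem}\label{T1}
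For every $\alpha\in(0,2)$ and every $f$ as above, and in particular for the BO equation, the rigid data form a dense $G_\delta$ subset of $\Sw$ and of each space $Z_{s,r}$, $s\geq2$, $r\geq0$.
\end{theorem}

\underline{Remarks} : (a) Only the reference datum $u_0$ is generic. The second solution, the two times and the rate $\epsilon$ are arbitrary, and nothing is assumed to be small. Thus a generic solution of \eqref{BO} is determined, among all $H^2$ solutions, by its values outside any bounded interval at any two times.

(b) Genericity does not remove the examples of Theorem B, since every nonzero Schwartz function shares its integral, first moment and $L^2$ norm with another one. It is the stronger decay that restores uniqueness.

(c) We do not claim that every datum is rigid. In particular, our argument does not decide whether a given Schwartz datum or a soliton of \eqref{BO} is rigid.
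\vskip.1in

Theorem \ref{T1} is deduced from a stronger statement about an explicit family of data. At the second time it only asks for faster than polynomial decay along one sequence of points.

\begin{theorem}\label{T2}
Assume that
\begin{equation}\label{data}
u_0-b\langle x\rangle^{-\sigma}\in\Sw,\qquad b\neq0,\qquad \sigma>2,\qquad \sigma\notin\Q+\alpha\Q,
\end{equation}
and let $u$ be the solution of \eqref{eq}. Let $t_1<t_2$ belong to $I(u_0)$, let $\tilde u$ be a solution on $[t_1,t_2]$, and put $v=\tilde u-u$. Suppose that $v(\cdot,t_1)\in\Sw$ and that, along some sequence $x_i\to+\infty$,
\begin{equation}\label{seq}
\lim_{i\to\infty}x_i^n\,v(x_i,t_2)=0\qquad\text{for all }n.
\end{equation}
Then $v\in C([t_1,t_2]:\Sw)$ and
\begin{equation}\label{mom}
\int_{-\infty}^\infty x^nv(x,t)\,dx=0,\qquad n=0,1,2,\dots,\quad t\in[t_1,t_2].
\end{equation}
\end{theorem}

If the order of the dispersion is irrational, no special tail is needed.

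\begin{theorem}\label{T3}
Let $\alpha\in(0,2)$ be irrational. Then Theorem \ref{T2} holds with \eqref{data} replaced by $u_0\in\Sw$. Moreover, every $u_0\in\Sw$ is rigid.
\end{theorem}

\underline{Remarks} : (a) For irrational $\alpha$ it follows that two solutions with data in $C_0^\infty(\R)$ are equal if they agree at the positive integers at a single time $t>0$.

(b) The mechanism is the following. Each moment of $v$ feeds a term $\mu(t)x^{-\gamma}$ into the tail of $v$. The disappearance of this term at time $t_2$ only says that $\int\mu(t)\,dt=0$, which is the cancellation behind Theorem C. But the tail of $v$ is also transported by the tail of $u$, and this produces further terms with coefficients $\int t^j\mu(t)\,dt$, $j\geq1$. The arithmetic condition on $\sigma$ prevents these from being cancelled by anything else, so $\mu\equiv0$. In this way information at two times gives information at all intermediate times. In Theorem \ref{T3} the dispersion itself plays the role of the transport.

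(c) Reading the moments from the singularity of $\widehat u$ at $\xi=0$ is the method of \cite{Io}, \cite{FP}, \cite{FLP1}, where it is carried to a fixed order. Complete spatial expansions were developed for equations of KdV type in \cite{BS}, \cite{KPST}, and for fluid equations in \cite{MT}. Proposition \ref{reg} below rests on Kato's monotonicity argument \cite{Ka}; compare \cite{ILP}. For solutions which themselves decay at two times, a gain of regularity of this kind is proved in \cite{LP2}, \cite{FLMPRR}.
\vskip.1in

Section 2 contains the regularity result and a calculus of tails. Theorem \ref{T1} is derived from Theorem \ref{T2} in section 3. Theorems \ref{T2} and \ref{T3} are proved in sections 4 and 5.

\section{Preliminary Estimates}

We put $\N=\{1,2,\dots\}$ and
$$
h=1+\alpha,\qquad L=D^\alpha\partial_x,\qquad W(t)=e^{-tL}.
$$
Since $L$ is a skew-adjoint Fourier multiplier, the classical energy method (\cite{Sa}, \cite{ABFS}, \cite{KP}) gives the following facts.
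\begin{itemize}
\item A datum of size at most $n$ in $H^2$ generates a solution on $[-\delta,\delta]$ of size at most $C$ in $H^2$, with $\delta$ and $C$ depending only on $n$.
\item A solution which belongs to $H^s$, $s\geq2$, at one time is continuous in $H^s$ on its whole interval.
\item The difference $v$ of two solutions in $L^\infty(J:H^2)\cap C(J:L^2)$ satisfies
\begin{equation}\label{diff}
\|v(t)\|_2\leq e^{C|t-t'|}\|v(t')\|_2,\qquad t,t'\in J,
\end{equation}
with $C$ depending only on their $H^2$ bounds. In particular, uniqueness holds in this larger class.
\end{itemize}

\begin{proposition}\label{reg}
Let $w$ be a solution on $[t_1,t_2]$. Assume that $w(t_j)=g_j+v_j$, $j=1,2$, where $g_j\in H^\infty$ and
$$
x^nv_1\in L^2(-\infty,0),\qquad x^nv_2\in L^2(0,\infty)\qquad\text{for all }n.
$$
Then $w\in C([t_1,t_2]:H^\infty)$.
\end{proposition}

\begin{proof}
We may take $[t_1,t_2]=[0,T]$. Let $P_N$, $N=1,2,4,\dots$, be the Littlewood-Paley projections, with symbols supported in $N/2\leq|\xi|\leq2N$ for $N\geq2$, and let $w_N=P_Nw$. The bound
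\begin{equation}\label{ind}
\sup_{[0,T]}\|w_N(t)\|_2\leq CN^{-m}
\end{equation}
holds for $m=2$. It suffices to show that if it holds for some $m\geq2$, then it holds for $m+\alpha/16$.

Fix a dyadic $K\geq16(k+1)$. For $N\geq K$ set
$$
w_{lo}=P_{\leq N/K}w,\quad w_{hi}=w-w_{lo},\quad a=f'(w_{lo}),\quad \widetilde w_N=\sum_{N/4\leq N'\leq4N}w_{N'}.
$$
Then $f(w)=f(w_{lo})+aw_{hi}+q$, where
$$
\|q\|_2\leq C\|w_{hi}\|_\infty\|w_{hi}\|_2\leq CN^{-m-3/2}.
$$
The Fourier supports give $P_Nf(w_{lo})=0$ and $P_N(aw_{hi})=P_N(a\widetilde w_N)$. Hence
\begin{equation}\label{wN}
\partial_tw_N+Lw_N+a\partial_xw_N=-[P_N\partial_x;a]\widetilde w_N-P_N\partial_xq=:F_N.
\end{equation}
Since $a$ is bounded in $W^{1,\infty}$, the kernel of the commutator is bounded by $CN\langle N(x-y)\rangle^{-3}$.

Let $M$ be a large dyadic number, $R=M^{\alpha/2}$ and $c=6R/T$. Choose a smooth non-increasing function $\chi_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define
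$$
\chi(x,t)=\chi_0\Big(\frac{x-ct}{R}+2\Big),\qquad \psi=\chi^2,\qquad y_N(t)=\|\chi w_N\|_2.
$$
Thus $\chi(\cdot,0)$ is supported in $x\leq-R$, and $\chi(\cdot,T/2)=1$ for $x\leq R$. The kernel bound and $|\partial_x\chi|\leq C/R$ yield
\begin{equation}\label{FN}
\|\chi F_N\|_2\leq C\sum_{N/4\leq N'\leq4N}y_{N'}+CN^{-m-1/2}.
\end{equation}
From \eqref{wN},
\begin{equation}\label{en}
\frac{d}{dt}y_N^2=\langle([L;\psi]-c\,\partial_x\psi)w_N,w_N\rangle+\int\partial_x(a\psi)w_N^2\,dx+2\int\psi w_NF_N\,dx.
\end{equation}
In Fourier variables the operator in the first term has the kernel
$$
\frac1{2\pi}\widehat{\partial_x\psi}(\xi-\eta)\,d(\xi,\eta),\qquad d(\xi,\eta)=\frac{\xi|\xi|^\alpha-\eta|\eta|^\alpha}{\xi-\eta}-c.
$$
Suppose that $N\geq M^{3/4}$, so that $N^\alpha\gg c$, and let $\beta(\xi)=(h|\xi|^\alpha-c)^{1/2}$. For $|\xi|,|\eta|\in[N/2,2N]$ we have
$$
|d(\xi,\eta)-\beta(\xi)\beta(\eta)|\leq CN^{\alpha-1}|\xi-\eta|.
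$$
The part $\beta(\xi)\beta(\eta)$ contributes $\int\partial_x\psi\,|\beta(D)w_N|^2dx\leq0$, and $\|\widehat{\partial_x^2\psi}\|_1\leq CR^{-2}$. With \eqref{ind}, \eqref{FN} and \eqref{en} we obtain, for $N\geq M^{3/4}$,
\begin{equation}\label{yN}
\frac{d}{dt}y_N^2\leq C\sum_{N/4\leq N'\leq4N}y_{N'}^2+CN^{-2m}\big(N^{\alpha-1}R^{-2}+R^{-1}+N^{-1}\big).
\end{equation}

Let $\omega_N=\min(1,N/M)^{m+1}$ and $Y(t)=\sup_N\omega_N^2y_N^2(t)$. We make three observations.
\begin{itemize}
\item The last term of \eqref{yN}, multiplied by $\omega_N^2$, is at most $CM^{-2m-\alpha/2}$.
\item For $N<M^{3/4}$, \eqref{ind} gives $\omega_N^2y_N^2\leq CM^{-2m-1/2}$.
\item $Y(0)\leq CM^{-2m-2}$. Indeed, $\omega_N\|P_Ng_1\|_2\leq CM^{-m-1}$. Splitting $v_1$ at $x=-R/2$ shows that $\|\chi(\cdot,0)P_Nv_1\|_2\leq C_nR^{-n}$ for every $n$, uniformly in $N$.
\end{itemize}
Therefore $Y(t)\leq CM^{-2m-\alpha/4}+C\int_0^tY$, and Gronwall's inequality gives
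$$
\|w_M(T/2)\|_{L^2(x\leq R)}\leq CM^{-m-\alpha/8}.
$$
The same argument for the solution $w(-x,T-t)$ gives this bound on $x\geq-R$. Hence $w(T/2)\in H^{m+\alpha/16}$, and this regularity propagates to $[0,T]$.
\end{proof}

We turn to expansions at infinity; the functions and coefficients below may be complex. Fix $\phi\in C_0^\infty(\R)$ with $\phi=1$ on $[-1,1]$. For $\lambda>2$ and $l=0,1,\dots$ let
$$
e^\pm_{\lambda,l}(x)=(1-\phi(x))\,1_{\{\pm x>0\}}|x|^{-\lambda}\log^l|x|.
$$
Denote by $\mathcal Q_\lambda$ the linear span of the functions $1_{\{\pm\xi>0\}}|\xi|^{\lambda-1}\log^l|\xi|$, $l\geq0$. The next lemma is classical.

\begin{lemma}\label{four}
For each $\lambda>2$,
$$
\Sw+\operatorname{span}\{e^\pm_{\lambda,l}:l\geq0\}=\Sw+\{(\phi p)^\vee:p\in\mathcal Q_\lambda\}.
$$
\end{lemma}

\begin{proof}
Put $\nu=\lambda-1$. The Fourier transform turns $x\partial_x+\lambda$ into $-(\xi\partial_\xi-\nu)$.

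If $g=(\phi p)^\vee$, then $g$ is smooth and $(x\partial_x+\lambda)^Ng\in\Sw$ for some $N$. On each half-line $\pm x\geq1$ the operator $x\partial_x+\lambda$ has the right inverse
$$
\psi\mapsto-\int_1^\infty\psi(sx)s^{\lambda-1}ds,
$$
which preserves rapid decay of all derivatives. The kernels of its powers are spanned by the functions $|x|^{-\lambda}\log^l|x|$. So $g$ belongs to the left hand side.

Conversely, let $g=e^\pm_{\lambda,l}$. Away from $\xi=0$ the continuous function $\widehat g$ is smooth, and it decays rapidly at infinity with all its derivatives. Also $(\xi\partial_\xi-\nu)^{l+1}\widehat g$ is smooth on $\R$. Write it as a polynomial plus a smooth function vanishing at $0$ to an order larger than $\nu$. Functions of the latter kind are preserved by the right inverse $\psi\mapsto\int_0^1\psi(s\xi)s^{-\nu-1}ds$ of $\xi\partial_\xi-\nu$. A monomial $\xi^j$ is the image under $(\xi\partial_\xi-\nu)^{l+1}$ of a multiple of $\xi^j$ if $j\neq\nu$, and of a multiple of $\xi^j\log^{l+1}|\xi|$ if $j=\nu$. The solutions of the homogeneous equation on $\R\setminus\{0\}$ lie in $\mathcal Q_\lambda$. Thus $\widehat g\in C^\infty(\R)+\mathcal Q_\lambda$, which finishes the proof.
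\end{proof}

For $r\in\N$ let
$$
Z_{\infty,r}=\{g:\langle x\rangle^r\partial_x^jg\in L^2\text{ for all }j\geq0\}.
$$
Given a compact interval $J$, let $\cP_r(J)$ be the space of finite sums
\begin{equation}\label{Pr}
g=\sum c^\pm_{\lambda,l}(t)\,e^\pm_{\lambda,l}+\rho,\qquad c^\pm_{\lambda,l}\in C(J),\quad \rho\in C(J:Z_{\infty,r}),
\end{equation}
and let $\cP(J)=\bigcap_r\cP_r(J)$. We omit $J$ for functions of $x$ alone.

The $e^\pm_{\lambda,l}$ with $\lambda\leq r+1/2$ are linearly independent modulo $Z_{\infty,r}$. Hence each $g\in\cP(J)$ has a well defined \emph{tail}, the formal series
$$
[g]=\sum_{\lambda}[g]_\lambda,\qquad [g]_\lambda=|x|^{-\lambda}\sum_lc^\pm_{\lambda,l}(t)\log^l|x|\quad\text{for }\pm x>0.
$$
We set $[g]_\lambda=0$ for $\lambda\leq2$. We say that the exponent $\lambda$ \emph{occurs} in $[g]$ if $[g]_\lambda$ is not identically zero on $J$. Only finitely many exponents below any given bound occur.

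The space $\cP(J)$ is closed under products, $\partial_x$ and integration in $t$, and these operations act on tails in the obvious way. If $[g]=0$, then $g\in C(J:\Sw)$. The remainder in \eqref{Pr} is $O(\langle x\rangle^{-r})$. Consequently, if $g\in\cP$ decays faster than every power along a sequence tending to $+\infty$, then $[g]=0$ for $x>0$.

For $p\in\mathcal Q_\lambda$, $\lambda>2$, and also for polynomials $p$, let $\cT p$ be the tail of $(\phi p)^\vee$. By Lemma \ref{four} only the exponent $\lambda$ can occur in $\cT p$, and $\cT p=0$ exactly when $p$ is a polynomial. The formula for the kernel of $D^\beta$ gives, for $n\in\N$ and $\beta>0$,
\begin{equation}\label{kernel}
\cT\big((i\xi)^n|\xi|^\beta\big)=c_\beta\,\partial_x^n|x|^{-1-\beta},\qquad c_\beta=-\frac{\Gamma(1+\beta)}{\pi}\sin\frac{\pi\beta}{2}.
\end{equation}

\begin{lemma}\label{mult}
(i) If $g\in\cP_r(J)$ and $t_0\in J$, then $Lg$, $W(t-t_0)g(t_0)$ and $\int_{t_0}^tW(t-t')g(t')\,dt'$ belong to $\cP_r(J)$.

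(ii) If $g\in\cP(J)$, then $\widehat g$ has an asymptotic expansion $\sum_{\lambda\geq1}\widehat g_\lambda$ at $\xi=0$, with $\widehat g_\lambda\in\mathcal Q_\lambda$ continuous in $t$, and
\begin{equation}\label{tailL}
[g]_\lambda=\cT\widehat g_\lambda,\qquad [Lg]_{\lambda+h}=\cT(i\xi|\xi|^\alpha\,\widehat g_\lambda).
\end{equation}

(iii) Let $g\in\cP(J)$, $\lambda\in\R$ and $[g]_\lambda=0$. If $\lambda\notin\N$, then $[Lg]_{\lambda+h}=0$. If $\lambda=n\in\N$, then for some $\mu\in C(J)$
$$
\widehat g_n=\mu(t)(i\xi)^{n-1},\qquad [Lg]_{n+h}=c_\alpha\,\mu(t)\,\partial_x^n|x|^{-1-\alpha}.
$$
\end{lemma}

\begin{proof}
Use Lemma \ref{four} to rewrite the finite sum in \eqref{Pr}. The Fourier transform of the new remainder lies in $H^r$; subtract from it $\phi$ times its Taylor polynomial of degree $r-1$. This gives
\begin{equation}\label{dec}
\widehat g=\phi\sum_ic_i(t)p_i+\widehat\rho_0 .
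\end{equation}
The sum is finite, $c_i\in C(J)$, and each $p_i$ is a monomial or belongs to some $\mathcal Q_\lambda$ with $\lambda>2$. Moreover $\rho_0\in C(J:Z_{\infty,r})$, and $\partial_\xi^j\widehat\rho_0=O(|\xi|^{r-j-1/2})$ for $j<r$.

The symbols $i\xi|\xi|^\alpha$ and $e^{-it\xi|\xi|^\alpha}$, and the $t$-derivative of the latter, satisfy
$$
|\partial_\xi^jm|\leq C_j|\xi|^{-j}\langle\xi\rangle^{3(j+1)}
$$
for bounded $t$. Hardy's inequality gives
$$
\||\xi|^{-j}\partial_\xi^{j'}\widehat\rho_0\|_{L^2(-1,1)}\leq C\|\widehat\rho_0\|_{H^r},\qquad j+j'\leq r.
$$
The derivatives of $m\widehat\rho_0$ of order less than $r$ vanish at $0$. So these multipliers send $\rho_0$ into $Z_{\infty,r}$, continuously in the time variables.

The functions $i\xi|\xi|^\alpha p_i$ belong to spaces $\mathcal Q_\lambda$ with $\lambda>2$. In $e^{-it\xi|\xi|^\alpha}\phi p_i$ we expand the exponential in powers of $t\xi|\xi|^\alpha$ up to order $r$. This produces terms of the type appearing in \eqref{dec}, and a compactly supported remainder which is continuous in $t$ with values in $H^r$. Lemma \ref{four} now gives (i).

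Part (ii) follows from \eqref{dec} with $r$ arbitrarily large. If $[g]_\lambda=0$, then $\widehat g_\lambda$ is a polynomial, homogeneous of degree $\lambda-1$. So (iii) follows from \eqref{tailL} and \eqref{kernel}.
\end{proof}

Call a set $\Lambda\subset(2,\infty)$ \emph{admissible} if $\N+h\subset\Lambda$, $\Lambda+h\subset\Lambda$, and
$$
\lambda_1+\dots+\lambda_q+1\in\Lambda\qquad\text{whenever }2\leq q\leq k+1\text{ and }\lambda_1,\dots,\lambda_q\in\Lambda.
$$

\begin{proposition}\label{pers}
Let $u$ be a solution on a compact interval $J$, with $u(t_0)\in\cP$ for some $t_0\in J$. Then $u\in\cP(J)$, the coefficients of $[u]$ are of class $C^1$, and
\begin{equation}\label{taileq}
\partial_t[u]+[Lu]+\partial_xf([u])=0.
\end{equation}
If the exponents occurring in $[u(t_0)]$ belong to an admissible set $\Lambda$, then so do all those occurring in $[u]$.
\end{proposition}

\begin{proof}
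We know that $u\in C(J:H^\infty)$ and $u(t_0)\in Z_{\infty,1}$. We first show that $u\in C(J:Z_{\infty,1})$.

Let $z_\delta=\langle x\rangle/\langle\delta x\rangle$, $0<\delta\leq1$. These weights are bounded, and their derivatives of positive order are bounded uniformly in $\delta$. Write $Lg=G*(1-\partial_x^2)^2g$, where $\widehat G=i\xi|\xi|^\alpha\langle\xi\rangle^{-4}$. Since $|G(x)|\leq C\langle x\rangle^{-2-\alpha}$, we get $\|[L;z_\delta]g\|_2\leq C\|g\|_{H^4}$ uniformly in $\delta$. Each term of $\partial_x^{j+1}f(u)$ has a factor with at most $j$ derivatives, and its other factors are bounded. Hence $E_n=\sum_{j\leq n}\|z_\delta\partial_x^ju\|_2^2$ satisfies $|E_n'|\leq C_n(1+E_n)$. Letting $\delta\to0$ we find that $u$ is bounded in $Z_{\infty,1}$. By the equation so is $\partial_tu$, and therefore $u\in C(J:Z_{\infty,1})=\cP_1(J)$.

The elements of $Z_{\infty,1}$ are $O(\langle x\rangle^{-1})$ together with all their derivatives. Therefore $u\in\cP_r(J)$ implies $\partial_xf(u)\in\cP_{r+1}(J)$. Lemma \ref{mult} (i) and
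$$
u(t)=W(t-t_0)u(t_0)-\int_{t_0}^tW(t-t')\partial_xf(u(t'))\,dt'
$$
then give $u\in\cP_{r+1}(J)$. Thus $u\in\cP(J)$. Taking tails in the identity $u(t)=u(t_0)-\int_{t_0}^t(Lu+\partial_xf(u))\,dt'$ we obtain \eqref{taileq}.

Finally, suppose that some exponent outside $\Lambda$ occurs in $[u]$, and let $\lambda$ be the least one. Then $\lambda-h\notin\Lambda\cup\N$. So $[u]_{\lambda-h}=0$, and $[Lu]_\lambda=0$ by Lemma \ref{mult} (iii). A term of exponent $\lambda$ in $\partial_xf([u])$ would be built from smaller exponents, which lie in $\Lambda$, so there is none. Hence $[u]_\lambda$ is constant in time. It vanishes at $t_0$, a contradiction.
\end{proof}

If $u,\tilde u\in\cP(J)$ are solutions and $v=\tilde u-u$, then \eqref{taileq} gives
\begin{equation}\label{tailv}
\partial_t[v]+[Lv]+\partial_x([A][v])=0,\qquad A=\int_0^1f'(u+sv)\,ds.
\end{equation}

\begin{lemma}\label{end}
In this situation, if $[v]=0$ on a nondegenerate interval $J$, then $v\in C(J:\Sw)$ and all the moments of $v(t)$ vanish for $t\in J$.
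\end{lemma}

\begin{proof}
The first assertion was noted above. Consequently $\widehat v_n=\mu_n(t)(i\xi)^{n-1}$, $n\in\N$, are the terms of the Taylor series of $\widehat v$. By \eqref{tailv}, $[Lv]=0$. Since $c_\alpha\neq0$ for $0<\alpha<2$, Lemma \ref{mult} (iii) shows that every $\mu_n$ vanishes.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section we use Theorem \ref{T2}, whose proof in section 4 is independent of it.

\vskip.1in
\underline{Step 1} : \emph{The data \eqref{data} are rigid.}

Let $\tilde u$ satisfy \eqref{hyp} and put $v=\tilde u-u$. Since $u(t_j)\in H^\infty$, Proposition \ref{reg} applies to $\tilde u$ and gives $v(t_1)\in H^\infty$. Interpolating with the first condition in \eqref{hyp} we get $v(t_1)\in\Sw$. The second condition provides points $x_i\in[i,i+1]$ with $|v(x_i,t_2)|\leq Ce^{-\epsilon i}$, so \eqref{seq} holds.

By Theorem \ref{T2}, $\widehat v(\cdot,t_1)$ vanishes to infinite order at $0$. It is analytic in the strip $|\operatorname{Im}\xi|<\epsilon$. Hence $v(t_1)=0$, and $v\equiv0$ by \eqref{diff}.

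\vskip.1in
\underline{Step 2} : \emph{The rigid data form a $G_\delta$ subset of $H^2$.}

For $n\in\N$ let $\cB_n$ be the set of $u_0\in H^2$ for which there are times $t_1,t_2\in I(u_0)\cap[-n,n]$ with $t_2-t_1\geq1/n$, and a solution $\tilde u$ on $[t_1,t_2]$, with the following properties:
\begin{itemize}
\item $\|u(t)\|_{H^2}\leq n$ on the smallest interval containing $0,t_1,t_2$;
\item $\|\tilde u(t)\|_{H^2}\leq n$ on $[t_1,t_2]$;
\item the difference $v=\tilde u-u$ satisfies
\begin{equation}\label{Bn}
\|v(t_1)\|_2\geq1/n,\qquad \|e^{|x|/n}v(t_1)\|_2\leq n,\qquad \|e^{x/n}v(t_2)\|_2\leq n.
\end{equation}
\end{itemize}
In view of \eqref{diff}, the set of non-rigid data is $\bigcup_n\cB_n$. We claim that each $\cB_n$ is closed in $H^2$.

Let $u_0^i\in\cB_n$ converge to $u_0$, and let $t_j^i$, $u^i$, $\tilde u^i$, $v^i$ be the associated times and solutions. Passing to a subsequence, $t_j^i\to t_j$. By the local theory all these solutions extend by a fixed time beyond both ends of their intervals, with uniform $H^2$ bounds. For large $i$ the $u^i$ are thus defined on a common interval containing $0,t_1,t_2$ in its interior. Likewise the $\tilde u^i$ are defined on a common neighborhood of $[t_1,t_2]$. Their time derivatives are bounded in $H^{-1}$, so they are equicontinuous with values in $L^2$.

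By \eqref{diff}, $u^i$ converges in $L^2$, uniformly in time, and the limit is the solution $u$ with datum $u_0$. The functions $v^i(t_1^i)$ are bounded in $H^2$ and in $L^2(e^{2|x|/n}dx)$, so a subsequence converges in $L^2$. Along it $\tilde u^i(t_1)$ converges in $L^2$. By \eqref{diff} again, $\tilde u^i$ converges in $L^2$, uniformly in time, to a solution $\tilde u$. In particular
$$
v^i(t_j^i)\to(\tilde u-u)(t_j)\quad\text{in }L^2,\qquad j=1,2.
$$
The lower bound in \eqref{Bn} passes to the limit, and all the upper bounds do so by lower semicontinuity. Hence $u_0\in\cB_n$.

\vskip.1in
\underline{Step 3} : \emph{Density.}

We show that $\Sw\setminus\cB_n$ is dense in $\Sw$. Let $\varphi\in\Sw$, $N\geq2$ and $\delta>0$. Choose $\sigma>N$ outside the countable set $\Q+\alpha\Q$, take $\phi$ real, and consider the Schwartz functions
$$
\varphi_R=\varphi+b\langle x\rangle^{-\sigma}\phi(x/R),\qquad R\geq1.
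$$
For a sufficiently small $b>0$, independent of $R$,
$$
\max_{j\leq N}\|\langle x\rangle^N\partial_x^j(\varphi_R-\varphi)\|_\infty<\delta.
$$
As $R\to\infty$, $\varphi_R$ converges in $H^2$ to $\varphi+b\langle x\rangle^{-\sigma}$, which is not in $\cB_n$ by Step 1. Since $\cB_n$ is closed, $\varphi_R\notin\cB_n$ for large $R$.

Now let $X$ be $\Sw$ or $Z_{s,r}$, $s\geq2$, $r\geq0$. The inclusions $\Sw\subset X\subset H^2$ are continuous, and the first has dense range. So $X\setminus\cB_n$ is open and dense in $X$, and Baire's theorem finishes the proof. \qed

\section{Proof of Theorem \ref{T2}}

Write $f'(u)=\kappa u^k+\dots$ with $\kappa\neq0$, and put $\theta=k\sigma+1$. Since $\theta\notin\Q+\alpha\Q$, a number of the form
$$
\lambda=\frac{j\theta}{k}+\gamma,\qquad j\in\mathbb Z,\quad\gamma\in\Q+\alpha\Q,
$$
determines $\gamma$. We call $\gamma$ the \emph{grade} of $\lambda$, and also of any term with exponent $\lambda$. Grades add under multiplication, and $\partial_x$ raises the grade by $1$.

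Let $\Lambda$ be the set of those $\lambda>2$ whose grade belongs to
$$
\mathcal G=\{i/k+mh:\ i,m\in\mathbb Z,\ i\geq-1,\ m\geq0\}.
$$
The set $\Lambda$ is admissible, because $1-q/k\geq-1/k$ for $q\leq k+1$. The set $\mathcal G$ has finitely many elements below any bound, and its least element is $-1/k$.

The datum $u_0$ belongs to $\cP$. Its exponents are $\sigma+2i$, $i\geq0$, which have grade $2i-1/k$. Let $J$ be the smallest interval containing $0,t_1,t_2$. By Proposition \ref{pers}, $u\in\cP(J)$ with exponents in $\Lambda$. Since $v(t_1)\in\Sw$, the same proposition gives $\tilde u\in\cP([t_1,t_2])$ with exponents in $\Lambda$. The hypotheses on $v$ imply
\begin{equation}\label{ends}
[v(t_1)]=0,\qquad\qquad [v(t_2)]=0\ \text{ for }x>0.
\end{equation}
By Lemma \ref{end} it is enough to prove that $[v]=0$ on $[t_1,t_2]$.

\vskip.1in
\underline{Step 1} : \emph{The part of $[u]$ of lowest grade.}

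Let $U$ be the sum of the terms of $[u]$ of grade $-1/k$. If $\lambda$ has this grade, then $\lambda-h\notin\Lambda\cup\N$, so $[Lu]_\lambda=0$ by Lemma \ref{mult} (iii). In $\partial_xf([u])$ this grade arises only from the leading monomial of $f$, with all its factors taken from $U$. Thus \eqref{taileq} gives
\begin{equation}\label{burgers}
\partial_tU+\kappa U^k\partial_xU=0,\qquad U(x,0)=b|x|^{-\sigma}.
\end{equation}
In this equation the time derivative of each coefficient is determined by coefficients with smaller exponents. So a formal solution is determined by its value at one time. It follows that the part of $[\tilde u]$ of grade $-1/k$ is also $U$.

On the side $x>0$ we use the characteristics of \eqref{burgers},
\begin{equation}\label{X}
X(y,t)=y+t\kappa b^ky^{-k\sigma}=y\,(1+t\kappa b^ky^{-\theta}).
\end{equation}
We substitute $x=X(y,t)$ in a formal series by expanding $X^{-\lambda}$ and $\log X$ in powers of $y^{-\theta}$. Each coefficient of the result receives finitely many contributions. Hence the substitution respects products and obeys the chain rule.

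The series $Z=U(X,t)-by^{-\sigma}$ vanishes at $t=0$ and satisfies
$$
\partial_tZ=\kappa\,(\partial_xU)(X,t)\big((by^{-\sigma})^k-U(X,t)^k\big).
$$
The right hand side is $Z$ times a series with positive exponents. If $Z\neq0$, its part of least exponent would be constant in time, hence zero. Therefore
\begin{equation}\label{char}
U(X,t)=by^{-\sigma},\qquad \partial_tX=\kappa\,U(X,t)^k,\qquad t\in J.
\end{equation}

\vskip.1in
\underline{Step 2} : \emph{The part of $[v]$ of lowest grade.}

Assume that $[v]\neq0$ on $[t_1,t_2]$. Let $\gamma$ be the least grade of an exponent occurring in $[v]$, and let $V\neq0$ be the sum of the terms of that grade.

All the terms of $[A]$ in \eqref{tailv} have grade at least $-1$, and by Step 1 those of grade $-1$ add up to $\kappa U^k$. So the part of grade $\gamma$ of $\partial_x([A][v])$ is $\partial_x(\kappa U^kV)$.

If $\lambda$ has grade $\gamma$, then $\lambda-h$ has a smaller grade, and $[v]_{\lambda-h}=0$. By Lemma \ref{mult} (iii), $[Lv]_\lambda=0$ unless $\lambda-h=n\in\N$. In that case $\lambda$ is equal to its own grade, that is, $\lambda=\gamma=n+h$. Hence
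\begin{equation}\label{V}
\partial_tV+\partial_x(\kappa U^kV)=-c_\alpha\,\mu(t)\,\partial_x^n|x|^{-1-\alpha}
\end{equation}
for some $\mu\in C([t_1,t_2])$, where the right hand side is absent if $\gamma-h\notin\N$.

If the right hand side vanishes, then $V(t_1)=0$ and induction on the exponents give $V=0$ for both signs of $x$, a contradiction. It remains to show that $\mu\equiv0$ when $\gamma=n+h$.

\vskip.1in
\underline{Step 3} : \emph{The source vanishes.}

Restrict \eqref{V} to $x>0$, and let $\Phi$ be the series obtained by taking, term by term, the primitive of $V$ which vanishes at $+\infty$. By \eqref{V} and \eqref{ends},
$$
\partial_t\Phi+\kappa U^k\partial_x\Phi=C\mu(t)\,x^{1-\gamma},\qquad \Phi(\cdot,t_1)=\Phi(\cdot,t_2)=0,
$$
with $C\neq0$. From \eqref{char} we get $\partial_t\big(\Phi(X,t)\big)=C\mu(t)X^{1-\gamma}$. Integrating in time and using \eqref{X},
$$
0=\int_{t_1}^{t_2}\mu(t)X(y,t)^{1-\gamma}dt=\sum_{j=0}^\infty\binom{1-\gamma}{j}(\kappa b^k)^j\,y^{1-\gamma-j\theta}\int_{t_1}^{t_2}t^j\mu(t)\,dt
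$$
as formal series. Since $1-\gamma<0$, none of the binomial coefficients is zero, and $\kappa b^k\neq0$. Hence
$$
\int_{t_1}^{t_2}t^j\mu(t)\,dt=0,\qquad j=0,1,2,\dots,
$$
and $\mu\equiv0$ by the Weierstrass theorem. This proves that $[v]=0$, and Lemma \ref{end} gives \eqref{mom}. \qed

\section{Proof of Theorem \ref{T3}}

We now use the admissible set
$$
\Lambda=\{n+mh:\ n,m\in\N\}.
$$
Since $h$ is irrational, $\Lambda$ contains no integer, and each of its elements determines $n$ and $m$. As in section 4, Proposition \ref{pers} shows that $u,\tilde u\in\cP([t_1,t_2])$ with exponents in $\Lambda$, and \eqref{ends} holds.

Assume that $[v]\neq0$, and let $n$ be the least integer such that $n+mh$ occurs in $[v]$ for some $m$. The exponents $n'+m'h$ occurring in $\partial_x([A][v])$ have $n'>n$. So \eqref{tailv} gives
\begin{equation}\label{lad}
\partial_t[v]_{n+mh}+[Lv]_{n+mh}=0,\qquad m\geq1.
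\end{equation}
Put $p_m=\widehat v_{n+mh}$, $m\geq0$. Since $n\notin\Lambda$, Lemma \ref{mult} (iii) gives $p_0=\mu(t)(i\xi)^{n-1}$ with $\mu$ continuous. The map $\cT$ is injective on $\mathcal Q_\lambda$ when $\lambda$ is not an integer. Thus \eqref{lad}, \eqref{tailL} and \eqref{ends} imply
$$
\partial_tp_m=-i\xi|\xi|^\alpha p_{m-1},\qquad p_m(t_1)=0,\qquad m\geq1.
$$
Solving these equations and applying \eqref{kernel} we find
\begin{equation}\label{ym}
[v(t)]_{n+mh}=(-1)^mc_{m\alpha}\,\partial_x^{\,n+m-1}|x|^{-1-m\alpha}\int_{t_1}^t\frac{(t-t')^{m-1}}{(m-1)!}\,\mu(t')\,dt'.
\end{equation}
Because $\alpha$ is irrational, $c_{m\alpha}\neq0$ for every $m\geq1$. Taking $t=t_2$ and $x>0$ in \eqref{ym}, we see from \eqref{ends} that $\mu$ is orthogonal to all polynomials on $[t_1,t_2]$. Hence $\mu\equiv0$. By \eqref{ym} no exponent $n+mh$ occurs in $[v]$, which contradicts the choice of $n$.

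Therefore $[v]=0$, and Lemma \ref{end} gives \eqref{mom}. The argument in Step 1 of section 3 now applies to every $u_0\in\Sw$ and shows that it is rigid. \qed

\end{document}
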